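\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Inverse and Dynamical Supersymmetry Breaking\\ with a Goldstino in $S^1\times R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask whether the length of a compact spatial dimension can
switch spontaneous supersymmetry breaking on and off in four dimensions.
Oikonomou found two such transitions numerically at one loop, but in models
whose hard terms leave no conserved supercharge. We complete hard terms of that
kind so that two supercharges remain exact. The resulting models are
renormalizable and keep the continuous isometries of $S^1\times R^3$, though
not four dimensional Lorentz invariance. It is shown that at weak coupling both
transitions occur as true spontaneous breaking. The vacuum energy is zero in
one phase, it is positive and accompanied by a goldstino in the other, and both
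phases survive higher loop corrections. The critical length is found in closed
form, together with its two loop logarithm. It is also shown that any
prescribed finite sequence of breakings and restorations can be realized. With
four supercharges a Wess--Zumino model has no such transition in perturbation
theory, so two is the largest number that these models allow.
\end{abstract}

\bigskip
\section*{Introduction}

A compact spatial dimension gives a field theory a control parameter, the
circumference $L$, which acts in many respects like an inverse temperature. The
two differ in one important way. At finite temperature bosons and fermions obey
opposite boundary conditions, so supersymmetry is always lost. On a spatial
circle a whole supermultiplet can be periodic or anti-periodic \cite{isham},
and the supercharges survive. Since vacuum fluctuations on the circle depend on
$L$ \cite{ford}, one may ask whether supersymmetry can be unbroken for some
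lengths and spontaneously broken for others.

Oikonomou \cite{oik1,oik2} studied this question in a Wess--Zumino model with
one periodic and one anti-periodic chiral superfield, to which hard
non-holomorphic terms were added. Numerical study of the one loop potential
showed two phenomena. For some terms a vacuum of negative energy appears when
$L$ exceeds a critical value, and this was called dynamical supersymmetry
breaking. For other terms it appears below a critical value, and this was
called inverse supersymmetry breaking. We keep both names. Two problems remain
after that work. The first, raised in \cite{oik2} itself, is that the effects
might not survive higher loops. The second is that the hard terms destroy every
supercharge. Neither phase is then supersymmetric, and there is no goldstino.

Related mechanisms are known. Sakamoto, Tachibana and Takenaga \cite{stt} break
supersymmetry spontaneously through boundary conditions that conflict with the
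$F$-term equations. Their model has a critical radius, but supersymmetry is
broken on both sides of it. Dvali and Shifman, and Hou, Losev and Shifman
\cite{winding}, considered configurations that wind around the circle. The
existence of classical half BPS solutions can depend on $L$ there, but these
are solitons of nonzero energy and require a multivalued superpotential. In
Scherk--Schwarz compactifications with a fixed twist, supersymmetry returns
only at infinite radius (see \cite{benakli}). In two dimensions, where space is
only the circle, a volume dependence of the critical coupling was observed on
the lattice \cite{catterall}. We know of no four dimensional model in which the
length of the circle has been shown to separate a supersymmetric vacuum from a
spontaneously broken one.

In this paper we shall construct such models, with the field content of
\cite{oik2}. The hard terms are completed so that half of the supersymmetry is
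exact. The Casimir effect then generates a term linear in the fields in a real
superpotential, and this term can create or remove its critical points. Both
phenomena of \cite{oik2} become transitions between a vacuum of zero energy and
a vacuum with a goldstino. In the simplest case, with one mass $m_1$ and one
coupling $\kappa$, supersymmetry is unbroken on large circles and breaks below
\begin{equation}\label{simplest}
L_c=\frac{\kappa}{\sqrt3\,m_1}\Big[1-\frac{3\kappa^2}{2\pi^2}\ln\frac1\kappa
+O(\kappa^2)\Big].
\end{equation}
With more fields, supersymmetry can break and be restored any number of times,
at lengths chosen in advance. The price is that the new interactions
distinguish the compact direction, and we shall see that Wess--Zumino models
cannot avoid it.

Several of our tools are standard. These are the description of four
dimensional multiplets in three dimensional $N=1$ superspace \cite{drukker},
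the three dimensional model with a cubic superpotential
\cite{superspace,sbw}, and dimensional reduction \cite{dimred}. Other ways of
combining supersymmetry with broken spacetime symmetry appear in \cite{lv}. Our
derivations are weak coupling expansions with estimated errors, and we make no
claim of constructive rigor.

In section 1 we explain why the number of supercharges should be two. In
section 2 we describe the models, calculate the effective superpotential and
derive a criterion for supersymmetry breaking. In section 3 we apply it to
three kinds of hard terms. In section 4 we calculate the critical length beyond
one loop. In section 5 we compare with \cite{oik2} and with inverse symmetry
breaking at finite temperature, and the conclusions follow in section 6.

\section{Twisted Fields and the Number of Supercharges}

Let $x^\mu$, $\mu=0,1,2$, be the non compact coordinates and $y\sim y+L$ the
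compact one. A supermultiplet is called untwisted if all its components are
periodic in $y$, and twisted if all are anti-periodic. The Lagrangian must be
even in the twisted fields. The momenta along the circle are $p=2\pi n/L$ and
$p=(2n+1)\pi/L$ respectively, with $n$ an integer.

If a supercharge is conserved, the Hamiltonian is non negative. Supersymmetry
is unbroken exactly when the vacuum energy density $\mathcal E$ vanishes, and
if $\mathcal E>0$ there is a massless goldstino \cite{witten}. Without a
conserved supercharge the zero of energy is arbitrary and this distinction is
lost.

Suppose on the other hand that all four supercharges are kept, in a
Wess--Zumino model with canonical kinetic terms and a polynomial superpotential
$W$. The static energy density is
\begin{equation}
\sum_j\big(|\partial_y\varphi_j|^2+|\partial W/\partial\varphi_j|^2\big).
\end{equation}
It vanishes only if the fields are constant, the twisted fields are zero, and
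the untwisted fields lie at a critical point of $W$. None of these conditions
involves $L$. Loops do not alter them. The non-renormalization theorem
\cite{grs} rests on the algebra of covariant derivatives, and so it holds when
a momentum integral is replaced by a sum. Modes with $p\ne0$ appear at least
quadratically, so they generate no superpotential at tree level either. The
superpotential of the zero modes is therefore $L$ times the restriction of $W$
to the untwisted fields. Thus, to all orders, the existence of a supersymmetric
vacuum does not depend on $L$. The model of \cite{stt} illustrates this.

The algebra of three dimensional $N=1$ supersymmetry has two real supercharges
and closes on $P_\mu$. It is the only smaller supersymmetry algebra compatible
with the Lorentz group $SO(1,2)$ of $S^1\times R^3$. A Lorentz invariant $N=1$
Lagrangian cannot keep just this part, because an internal twist acts on the
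supercharges by a phase and preserves all four or none. We must therefore allow
interactions that distinguish $y$.

\section{Description of the Models with Two Supercharges}

Write each complex scalar as $(\phi^{2j-1}+i\phi^{2j})/\sqrt2$. Let $\omega$ be
the antisymmetric matrix with $\omega_{2j-1,2j}=1$ and no other independent
entries, so that $\omega^2=-1$. Each real scalar $\phi^a$ has a two component
Majorana partner $\psi^a$ and a real auxiliary field $F^a$. For a real cubic
polynomial $P(\phi)$, even in the twisted fields, we take
\begin{align}\label{lagr}
\mathcal L={}&\frac12\partial_\mu\phi^a\partial^\mu\phi^a
+\frac i2\bar\psi^a\gamma^\mu\partial_\mu\psi^a+\frac12F^aF^a\\
&-F^a\big(\omega_{ab}\partial_y\phi^b+P_a\big)
-\frac12\bar\psi^a\big(\omega_{ab}\partial_y+P_{ab}\big)\psi^b,\notag
\end{align}
where subscripts on $P$ denote derivatives. This is the three dimensional $N=1$
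Wess--Zumino Lagrangian \cite{superspace}, with $y$ as a continuous label of
the fields and with the superpotential
\begin{equation}
\int_0^L\mathrm dy\,\Big[\frac12\omega_{ab}\phi^a\partial_y\phi^b+P(\phi)\Big].
\end{equation}
For every $P$ the action is therefore invariant under
\begin{equation}
\delta\phi^a=\bar\epsilon\psi^a,\qquad
\delta\psi^a=-(i\gamma^\mu\partial_\mu\phi^a+F^a)\epsilon,\qquad
\delta F^a=i\bar\epsilon\gamma^\mu\partial_\mu\psi^a .
\end{equation}
These transformations respect the boundary conditions. Eliminating the
auxiliary fields gives the static energy density
\begin{equation}\label{energy}
U=\frac12F^aF^a,\qquad F^a=\omega_{ab}\partial_y\phi^b+P_a .
\end{equation}

If $P=2\,\mathrm{Re}\,W$ with $W$ holomorphic, the Cauchy--Riemann equations
make the cross term in $U$ a total derivative, and $\frac12P_aP_a=|W'|^2$. Then
(\ref{lagr}) is the usual four dimensional Wess--Zumino model. A
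non-holomorphic cubic term in $P$ is a hard term. It breaks two supercharges
and leaves the other two intact.

The propagators have the usual four dimensional decay, and the theory can be
regularized with higher derivatives, which commute with the supercharges. By
power counting, the counterterms are superspace integrals of operators of
dimension at most three. These are the kinetic terms, the terms
$\phi^a\partial_y\phi^b$, and a cubic polynomial. The models are thus
renormalizable, with counterterms independent of $L$. As is usual for hard
terms there is a quadratic divergence, here in the linear part of $P$. All
parameters below are renormalized by minimal subtraction, at a scale $\mu$ of
the order of the inverse critical length. At that scale we give the Lagrangian
the form (\ref{lagr}). The other allowed terms, such as differences of
propagation speed along $y$, are regenerated only at relative order $\kappa^2$,
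where $\kappa$ is the size of the cubic couplings.

\subsection{The Effective Superpotential in $S^1\times R^3$}

Take a constant background $(\phi,F)$ of untwisted fields. The modes of
momentum $p$ have the hermitian fermion mass matrix
\begin{equation}
M(p)=ip\,\omega+P'',
\end{equation}
where $P''$ is the matrix $P_{ab}$. The squared boson mass matrix is
$M(p)^2+F^cP_c''$. The one loop potential is therefore
\begin{align}\label{oneloop}
V={}&-\frac12F^aF^a+F^aP_a\\
&+\frac1{2L}\sum_p\int\frac{\mathrm d^3k}{(2\pi)^3}\,\mathrm{tr}
\Big[\ln\big(k^2+M^2+F^cP_c''\big)-\ln\big(k^2+M^2\big)\Big].\notag
\end{align}
It vanishes at $F=0$. This remains true to all orders, because the effective
action is a superspace integral, and for constant fields each of its bosonic
terms contains $F$. We write the term linear in $F$ as $F^c\mathcal W_c(\phi)$.
A zero of $\mathcal W_c$ is a stationary point with $F=0$ and $V=0$, that is, a
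supersymmetric vacuum. Since the Hamiltonian is non negative, it is a true
ground state. From (\ref{oneloop}),
\begin{equation}\label{weff}
\mathcal W_c=P_c+\frac12P_{cab}G^{ab},\qquad
G=\frac1L\sum_p\int\frac{\mathrm d^3k}{(2\pi)^3}\frac1{k^2+M^2}
=-\frac1{4\pi L}\sum_p|M(p)| ,
\end{equation}
where $|M|=\sqrt{M^2}$. The sum is defined by continuation in the number of non
compact dimensions.

\subsection{Expansion for Small $L$}

Let $\mathcal M$ be the size of $P''$, and suppose $\mathcal ML\ll1$. Let $H$
be the part of $P''$ that commutes with $\omega$. Then
$M^2=p^2+2ip\,\omega H+O(\mathcal M^2)$, so for $p\ne0$,
\begin{equation}
|M(p)|=|p|+i\,\mathrm{sgn}(p)\,\omega H+O(\mathcal M^2/|p|).
\end{equation}
The second term cancels between $p$ and $-p$. The third gives the logarithmic
divergence, which is subtracted. The continued sum $\sum_p|p|$ equals
$-\pi/3L$ for untwisted fields and $\pi/6L$ for twisted fields. The two blocks
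of $G$ are thus
\begin{equation}\label{G}
G_u=\frac1{12L^2}-\frac{|P_u''|}{4\pi L}+O(\mathcal M^2),\qquad
G_t=-\frac1{24L^2}+O(\mathcal M^2),
\end{equation}
where the remainders may contain $\ln\mu L$. The term $|P_u''|$ comes from the
zero modes. The leading contribution of all other modes replaces $P$ by
\begin{equation}\label{PL}
P_L=\Big[P+\frac1{24L^2}\Big(\nabla_u^2-\frac12\nabla_t^2\Big)P\Big]_{\phi_t=0}.
\end{equation}
Here $\nabla_u^2$ and $\nabla_t^2$ are the Laplacians in the real untwisted and
twisted fields. Both annihilate $2\,\mathrm{Re}\,W$, in agreement with section
1. For a hard term they give a function linear in the fields, to which the two
kinds of field contribute with opposite signs.

\subsection{When is Supersymmetry Broken?}\label{criterion}

To show that supersymmetry is broken we must exclude all supersymmetric vacua,
including those at large field values and those that depend on $y$. We shall
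use models with three properties.
\begin{itemize}
\item[(a)] $P=\kappa\hat P$, where $\hat P$ is fixed as $\kappa\to0$. Its
dimensionful coefficients are set by a scale $v$, and $Lv$ stays in a compact
subset of $(0,\infty)$.
\item[(b)] The imaginary parts $\eta_i$ of the untwisted scalars enter $P$ only
through nonzero mass terms $-\frac12m_i\eta_i^2$. We call the remaining scalars
interacting.
\item[(c)] There is an untwisted scalar $(\chi+i\eta)/\sqrt2$ for which the
quadratic part of $\partial_\chi\hat P$ is positive definite in the interacting
fields.
\end{itemize}
Property (b) is preserved by renormalization, since no vertex contains the
multiplets of the $\eta_i$. Property (c) is stable under small changes of the
couplings.

For such models and small $\kappa$ the following criterion holds.
\emph{Supersymmetry is unbroken if $P_L$ has a non degenerate critical point.
It is spontaneously broken if $P_L$ has no critical point, and then}
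\begin{equation}\label{E}
\mathcal E=\frac12\min_\phi|\nabla P_L|^2\,\big(1+o(1)\big).
\end{equation}
By (b) and (c), $|\nabla P_L|$ grows at infinity, so in the second case the
minimum is attained and is positive. We derive the criterion in four steps.

First we exclude large fields. Denote the average over the circle by a bar.
Since $\partial_y\eta$ averages to zero, (\ref{energy}) gives
\begin{equation}\label{bound}
\overline U\ge\frac12\big(\overline{F^\chi}\big)^2,\qquad
\overline{F^\chi}=\overline{\partial_\chi P}\ge\kappa\,(c_1R^2-c_2v^2).
\end{equation}
Here $R$ is the root mean square of the interacting fields, and $c_1,c_2$ are
positive constants provided by (c). For $R\gg v$ the field dependent masses are
of order $\kappa R$. The loop corrections to $F^\chi$ are then of order
$\kappa(L^{-2}+\kappa R/L+\kappa^2R^2)$, up to renormalization logarithms. They
cannot cancel $\kappa c_1R^2$ at any field value below the Landau pole. Hence
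the vacuum has $R=O(v)$ and $F=O(\kappa v^2)$. The relation
$\omega\partial_y\phi=F-\nabla P$ then shows that the fields vary around the
circle by only $O(\kappa v)$. Its average also bounds the $\eta_i$. So all
fields are $O(v)$ everywhere, and $P''=O(\kappa v)$.

Second we exclude dependence on $y$. Write $\phi=\phi_0+\phi_\perp$, where
$\phi_\perp$ contains all modes with $p\ne0$, and split $F$ in the same way. In
the mean square norm, $\|\partial_y\phi_\perp\|\ge(\pi/L)\|\phi_\perp\|$. Hence
\begin{equation}
\|F_\perp\|\ge\big(\pi/L-O(\kappa v)\big)\|\phi_\perp\|,
\end{equation}
while $\phi_\perp$ changes $F_0$ by $O(\kappa)\|\phi_\perp\|^2$. The energy
therefore rises by at least
$[\pi^2/2L^2-O(\kappa v^2)]\,\|\phi_\perp\|^2$. The vacuum has $\phi_\perp=0$,
and all these modes have masses of order $1/L$ or larger.

Third we integrate out the heavy modes. Their loops have no infrared
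singularities. They form an expansion in $\kappa^2$ and
$\mathcal ML=O(\kappa)$, and they preserve the two supercharges. By (\ref{G})
the result is a three dimensional $N=1$ model of the zero modes with
superpotential $LP_L$. The corrections to its superpotential and kinetic terms
are of relative order $\kappa^2$.

Finally, measure the fields in units of $v$ and the distances in units of
$1/\kappa v$. The three dimensional action becomes $Lv/\kappa$ times an action
independent of $\kappa$. This theory is super-renormalizable, and $\kappa\to0$
is its classical limit. If $P_L$ has no critical point, the energy tends to the
positive classical minimum, which is (\ref{E}). At a non degenerate critical
point all fields are massive. Each order of the loop expansion then adds a
small smooth function to $\mathcal W_c$, and the zero persists by the implicit
function theorem. Small non perturbative effects cannot break supersymmetry in
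this vacuum either, since it contains no massless fermion that could become the
goldstino \cite{witten}. This establishes the criterion.

\section{Hard Terms that Preserve Two Supercharges}

As in \cite{oik2}, take one untwisted and one twisted chiral multiplet, with
scalars $\varphi_u=(\chi+i\eta)/\sqrt2$ and
$\varphi_t=(\rho_1+i\rho_2)/\sqrt2$. We keep the holomorphic masses
$W=\frac12m_1\varphi_u^2+\frac12m\varphi_t^2$. Holomorphic cubic couplings will
not be needed. Adding a linear term and two hard terms gives
\begin{equation}\label{model}
P=\frac{m_1}2(\chi^2-\eta^2)+\frac m2(\rho_1^2-\rho_2^2)
+\tau\chi+\frac\kappa3\chi^3+h\chi|\varphi_t|^2 ,
\end{equation}
with $\kappa>0$, $h\ge0$, $m_1>0$ and $m>hm_1/2\kappa$. The energy density is
\begin{align}\label{Umodel}
U={}&\frac12\big(\partial_y\eta+\tau+m_1\chi+\kappa\chi^2+h|\varphi_t|^2\big)^2
+\frac12\big(\partial_y\chi+m_1\eta\big)^2\\
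&+\frac12\big(\partial_y\rho_2+(m+h\chi)\rho_1\big)^2
+\frac12\big(\partial_y\rho_1+(m-h\chi)\rho_2\big)^2 .\notag
\end{align}
It contains $h(h+\kappa)\chi^2|\varphi_t|^2$, and (\ref{lagr}) contains Yukawa
terms $\chi\bar\psi\psi$. These are the two types of hard term used in
\cite{oik2}. They now come with partners, such as $\kappa\chi^2\partial_y\eta$,
that save two supercharges.

We let $\kappa\to0$ with $h/\kappa$, $m/m_1$ and $\kappa\tau/m_1^2$ fixed.
Properties (a), (b) and (c) hold with $v=m_1/\kappa$. (For $h=0$ the twisted
multiplet is free and can be dropped.) From (\ref{PL}) we find
$\partial_\eta P_L=-m_1\eta$ and
\begin{equation}\label{Delta}
\partial_\chi P_L=\kappa(\chi-\chi_0)^2+\Delta(L),\qquad
\Delta(L)=\Delta_\infty+\frac{2\kappa-h}{24L^2},
\end{equation}
where $\chi_0=-m_1/2\kappa$ and $\Delta_\infty=\tau-m_1^2/4\kappa$. The sign of
$\Delta$ decides the phase.

If $\Delta<0$ there are supersymmetric vacua at
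$\chi_\pm=\chi_0\pm\sqrt{-\Delta/\kappa}$. In each of them the boson and the
fermion of the $\chi$ zero mode have the common mass $2\sqrt{-\kappa\Delta}$.

If $\Delta>0$ supersymmetry is spontaneously broken. The vacuum is at
$\chi=\chi_0$, with
\begin{equation}\label{broken}
\langle F^\chi\rangle=\Delta,\qquad \mathcal E=\frac12\Delta^2,\qquad
m_B^2=2\kappa\Delta,\qquad m_F=0 .
\end{equation}
The massless fermion is the zero mode of $\psi^\chi$. It transforms as
$\delta\psi^\chi=-\Delta\,\epsilon$, so it is the goldstino.

When the two terms of $\Delta$ have opposite signs, it vanishes at
\begin{equation}\label{L0}
L_0=\sqrt{\frac{\kappa\,(2\kappa-h)}{6\,(m_1^2-4\kappa\tau)}} .
\end{equation}
Note that $m_1L_0=O(\kappa)$, so the small $L$ expansion is accurate at the
transition. For $L\ll L_0$ the argument of section \ref{criterion} applies with
$v=1/L$. The mass $m_1$ is then negligible, which is harmless because the zero
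mode of $\eta$ is free. The only restriction is $\kappa^2\ln(L_0/L)\ll1$, so
that the running of the couplings is small. Lengths $L\gg L_0$ are treated
separately in the two cases below.

\subsection{A term of the form $\kappa\chi^3$}

Let the self coupling dominate, $h<2\kappa$, and let
$0\le\tau<m_1^2/4\kappa$. Then $\Delta_\infty<0$, and at tree level
supersymmetry is unbroken for every $L$. The untwisted fluctuations raise
$\Delta$ as the circle shrinks, and it becomes positive for $L<L_0$.

It remains to check that the supersymmetric vacuum persists up to $L=\infty$.
Put $M_+=2\sqrt{-\kappa\Delta}$. At $\chi_+$ the eigenvalues of $M(p)$ are
\begin{equation}
\frac{M_+-m_1}2\pm\sqrt{p^2+\frac{(M_++m_1)^2}4},\qquad
h\chi_+\pm\sqrt{p^2+m^2}.
\end{equation}
The first pair is at least $\min(M_+,m_1)$ in absolute value. The second is at
least $m-hm_1/2\kappa$, because $\chi_0\le\chi_+\le0$. So for $L\gg L_0$ the
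spectrum has a gap of order $m_1$, uniformly in $L$. The loop corrections to
$\mathcal W_\chi$ are of order $\kappa(L^{-2}+m_1/L+m_1^2\ln\kappa^{-1})$,
which is small compared with $|\Delta_\infty|\sim m_1^2/\kappa$. The zero of
$\mathcal W_\chi$ therefore persists.

Thus supersymmetry is unbroken on all large circles and breaks spontaneously as
the circle shrinks. This is inverse supersymmetry breaking. For $h=\tau=0$ it
needs a single chiral multiplet, and at leading order
\begin{equation}
L_0=\frac{\kappa}{\sqrt3\,m_1},\qquad
\mathcal E=\frac{m_1^4}{32\kappa^2}\Big(\frac{L_0^2}{L^2}-1\Big)^2
\quad\text{for }L<L_0 .
\end{equation}

\subsection{A term of the form $h\chi|\varphi_t|^2$}

Now let the twisted coupling dominate, $h>2\kappa$, and let
$\tau>m_1^2/4\kappa$. Then $\Delta_\infty>0$. Averaging the first bracket of
(\ref{Umodel}) gives
\begin{equation}
\overline U\ge\frac12\Big(\Delta_\infty+\kappa\,\overline{(\chi-\chi_0)^2}
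+h\,\overline{|\varphi_t|^2}\Big)^2\ge\frac12\Delta_\infty^2
\end{equation}
for every configuration and every $L$. The bound is attained only at
$\chi=\chi_0$, $\eta=\varphi_t=0$. Supersymmetry is therefore broken at tree
level. For $L\gg L_0$ the loop corrections are small compared with
$\Delta_\infty$, by the same estimate as before, and it stays broken.

On a small circle the renormalized value
$\langle|\varphi_t|^2\rangle=-1/24L^2$ is negative. For $L<L_0$ it makes
$\Delta$ negative, and the vacua $\chi_\pm$ appear. Thus supersymmetry is
unbroken on small circles and breaks spontaneously as the circle grows. This is
the dynamical breaking of \cite{oik2}. The twist is essential. If $\varphi_t$
were periodic, $2\kappa-h$ would be replaced by $2\kappa+2h$ in (\ref{Delta}),
and $\Delta$ would never change sign.

\subsection{Other Hard Terms and Repeated Transitions}

The two phenomena are the first cases of a general statement. Fix a range
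$0<L_{\min}\le L\le L_{\max}$, divide it at any points $L_1<\dots<L_N$, and
label the resulting intervals alternately broken and unbroken. \emph{There is a
model of the form (\ref{lagr}) that has the prescribed phase at every length in
the range, outside neighborhoods of the $L_j$ which shrink to zero as
$\kappa\to0$.}

The main step is a model that breaks supersymmetry only in a given window
$L_a<L<L_b$. Take three untwisted multiplets, with real parts
$\chi,\xi_1,\xi_2$ and imaginary parts $\eta,\eta_1,\eta_2$, and one twisted
multiplet. In units $v=1$ let
\begin{align}\label{window}
\hat P={}&\frac13\chi^3+(\chi-1)\xi_1^2+(\chi+1)\xi_2^2-A\chi
-2(1-t_\infty)\xi_1-2(1+t_\infty)\xi_2\\
&+\big[6\chi+\lambda(\xi_1-\xi_2)\big]|\varphi_t|^2
-\frac12(\eta^2+\eta_1^2+\eta_2^2),\notag
\end{align}
with constants $A$, $t_\infty$, $\lambda$ to be chosen. The quadratic part of
$\partial_\chi\hat P$ is $\chi^2+\xi_1^2+\xi_2^2+6|\varphi_t|^2$, so the
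criterion applies. Up to a constant,
$(\nabla_u^2-\frac12\nabla_t^2)\hat P=-\lambda(\xi_1-\xi_2)$. The only effect
of the circle in (\ref{PL}) is therefore to replace $t_\infty$ by
\begin{equation}\label{t}
t=t_\infty-\frac{\lambda}{48L^2}.
\end{equation}
For $|t|<\frac12$ the critical points of $P_L$ have $\eta=\eta_1=\eta_2=0$,
$\xi_1=(1-t)/(\chi-1)$ and $\xi_2=(1+t)/(\chi+1)$, where $\chi$ solves
\begin{equation}\label{f}
f(\chi,t)\equiv\chi^2+\frac{(1-t)^2}{(1-\chi)^2}+\frac{(1+t)^2}{(1+\chi)^2}=A .
\end{equation}
The Hessian determinant in $(\chi,\xi_1,\xi_2)$ is
$4(\chi^2-1)\,\partial_\chi f$. Simple roots of (\ref{f}) thus give non
degenerate critical points.

We shall take $A<2$. There is then no root with $s=|\chi|-1>0$, because
\begin{equation}
f\ge1+s^2+\frac{(1-|t|)^2}{s^2}\ge1+2(1-|t|)>2 .
\end{equation}
On $-1<\chi<1$ the function $f$ is strictly convex in $\chi$ and diverges at
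both ends. Call its minimum $f_*(t)$. There are two simple roots if $f_*(t)<A$
and none if $f_*(t)>A$. The function $f_*$ is analytic, and it is even because
$f(-\chi,-t)=f(\chi,t)$. Near the origin $f=2+7\chi^2-8\chi t+2t^2+\dots$,
which is smallest at $\chi=4t/7$. Hence
\begin{equation}
f_*(t)=2-\frac27\,t^2+O(t^4),
\end{equation}
and $f_*$ is strictly decreasing on some interval $0\le t\le t_0<\frac12$.

Choose $0<t_1<t_0$ and put $A=f_*(t_1)$. Choose $t_\infty$ and $\lambda$ so that
(\ref{t}) reads
\begin{equation}
t=t_1\,\frac{2L^{-2}-L_a^{-2}-L_b^{-2}}{L_a^{-2}-L_b^{-2}} .
\end{equation}
For small enough $t_1$ we have $|t|\le t_0$ over the whole range of lengths.
Then $P_L$ has no critical point when $|t|<t_1$, that is when $L_a<L<L_b$, and
it has non degenerate ones when $|t|>t_1$. This is the required window.

For the general pattern, take one independent copy of (\ref{window}) for each
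broken interval. If an interval contains $L_{\min}$ or $L_{\max}$, let its
window extend slightly beyond the range. The vacuum energy is the sum of the
non negative energies of the copies. It vanishes exactly when $L$ lies in none
of the windows, which proves the statement.

\section{The Critical Length Beyond One Loop}

We return to the model (\ref{model}). Near $L_0$ the only light interacting
field is $\sigma=\sqrt L\,(\chi-\chi_0)$. The zero mode of $\eta$ decouples,
because $\eta\partial_y\chi$ vanishes on zero modes. The three dimensional
superpotential is
\begin{equation}\label{w3}
\frac g3\sigma^3+r\sigma,\qquad
g=\frac\kappa{\sqrt L}\big[1+O(\kappa^2)\big],\qquad
r=\sqrt L\,\Big[\Delta(L)+O\Big(\frac{\kappa^3}{L^2}\Big)\Big].
\end{equation}
Here $r$ is renormalized at the scale $1/L$, so the heavy modes contribute no
large logarithm. They also give no term of order $\kappa^2/L^2$, since the term
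linear in $\mathcal M$ in (\ref{G}) is due to the zero modes alone. The loop
expansion parameter of (\ref{w3}) is $g^2/\sqrt{g|r|}$, which is of order
$\kappa\,|1-L_0^2/L^2|^{-1/2}$. The expansion is therefore reliable in both
phases, except in a narrow region around the transition.

The position of this region follows from the running of $r$. We use an argument
familiar from the critical temperature of a dilute Bose gas \cite{amt}. The
couplings $g$ and $r$ have dimensions $\frac12$ and $\frac32$. The theory is
invariant under $\sigma\to-\sigma$ combined with a spatial reflection, which
forbids a $\sigma^2$ term in the superpotential. So the only logarithmic
counterterm is proportional to $g^3\sigma$, and it arises at two loops. Two
loop potentials of the three dimensional model have been studied in
\cite{maluf}. We compute the coefficient that we need directly.

The Euclidean Lagrangian contains $-\frac12F^2+F(r+g\sigma^2)$. Fluctuations
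thus add $g\langle\delta\sigma^2\rangle$ to $r$. The one loop diagram with two
external $F$ lines multiplies $-\frac12F^2$, at large momentum, by
\begin{equation}
Z(k)=1+2g^2\int\frac{\mathrm d^3q}{(2\pi)^3}\frac1{q^2(q+k)^2}=1+\frac{g^2}{4k}.
\end{equation}
By supersymmetry the same factor multiplies the kinetic term of $\sigma$. Its
propagator becomes $1/k^2-g^2/4k^3$, and further terms of order $g^2$ fall off
faster. With a cutoff $\Lambda$,
\begin{equation}\label{log}
g\langle\delta\sigma^2\rangle\supset
-\frac{g^3}4\int^\Lambda\frac{\mathrm d^3k}{(2\pi)^3}\frac1{k^3}
=-\frac{g^3}{8\pi^2}\ln\Lambda .
\end{equation}

This can be checked without auxiliary fields. Put
$U_3=\frac12(r+g\sigma^2)^2$, and note that the fermion mass is $2g\sigma$. The
scalar and the Yukawa two loop vacuum graphs have the logarithmic part
\begin{equation}
\frac{\ln\Lambda}{16\pi^2}\Big[-\frac{(U_3''')^2}{12}
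+g^2\big(4(2g\sigma)^2-U_3''\big)\Big]
=-\frac{g^3}{8\pi^2}\,(r+g\sigma^2)\ln\Lambda .
\end{equation}
This is the change of $U_3$ under the shift (\ref{log}) of $r$.

It follows that $\mathrm dr/\mathrm d\ln\mu=g^3/8\pi^2$. Running from $\mu=1/L$
down to $\mu=g^2$ gives
\begin{equation}
r(g^2)=r(1/L)-\frac{g^3}{4\pi^2}\ln\frac1\kappa+O(\kappa^2g^3).
\end{equation}
The phase of (\ref{w3}) depends only on the number $r(g^2)/g^3$. When this
number is large and positive supersymmetry is broken, and when it is large and
negative supersymmetry is unbroken. Any change of phase therefore occurs at
$r(g^2)=O(g^3)$, that is at
\begin{equation}
L_c^2\,\Delta(L_c)=\frac{\kappa^3}{4\pi^2}\ln\frac1\kappa+O(\kappa^3).
\end{equation}
Solving with (\ref{Delta}) and (\ref{L0}), we obtain for both transitions
\begin{equation}\label{Lc}
L_c=\sqrt{\frac{\kappa\,(2\kappa-h)}{6\,(m_1^2-4\kappa\tau)}}\;
\Big[1-\frac{3\kappa^3}{\pi^2(2\kappa-h)}\ln\frac1\kappa+O(\kappa^2)\Big].
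\end{equation}
For $h=\tau=0$ this is (\ref{simplest}). The $O(\kappa^2)$ term involves the
critical value of $r(g^2)/g^3$, a non perturbative number which we do not
compute.

Our expansion also does not determine the order of the transition.
Renormalization group studies of the model (\ref{w3}) find that it is governed
by the $N=1$ super-Ising fixed point \cite{sbw}. The conformal bootstrap gives
$1/\nu=1.415557(8)$ for that fixed point \cite{bootstrap}. If these results are
accepted, the gap in the supersymmetric phase closes as $|L-L_c|^\nu$. On the
other side $\mathcal E\propto|L-L_c|^{3\nu}$ near $L_c$, with
$3\nu\simeq2.12$. Equation (\ref{Lc}) does not depend on this identification.

\section{Comparison with Explicit Breaking and with Finite Temperature}

The numerical law for inverse breaking in \cite{oik2} has a simple origin. Take
the small $L$ potential given there, with its normalization, and add the term
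$g_3\chi^2\varphi_{t_1}^2$ of that paper. For small $g_3$ the coefficient of
the squared background field is $m_1^2-g_3/(384\pi^2L^2)$. It vanishes at
\begin{equation}
L_c^{-1}=\sqrt{384}\,\pi\,m_1/\sqrt{g_3}.
\end{equation}
For $m_1=200$ and $g_3=10^{-3}$ or $10^{-4}$ this gives $3.89\times10^5$ or
$1.23\times10^6$. The tabulated values are $388990$ and $1232000$. The law is
therefore $L_c\propto\sqrt{g_3}$ (the fit is printed in \cite{oik2} with the
two variables interchanged). The transition is the condensation of a scalar
whose squared mass turns negative. In this respect it is the same as Weinberg's
inverse symmetry breaking at high temperature \cite{weinberg}, with the twist
supplying the negative sign.

In our models the quartic couplings are of order $\kappa^2$, so (\ref{Lc}) has
the same scaling with the coupling. The mechanism is different. The Casimir
term shifts the equation for an auxiliary field, and the energy is the square
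of what cannot be cancelled. A positive fluctuation pushes $\Delta$ towards the
broken phase. The two kinds of field therefore exchange the roles they have in
\cite{oik2}: untwisted fields cause inverse breaking, and twisted fields
restore supersymmetry on small circles. This restoration has no counterpart at
finite temperature, where the boundary conditions remove all supercharges.

\section{Conclusions}

In this paper we studied renormalizable models in $S^1\times R^3$ whose hard
terms leave two supercharges exact. We derived a criterion for spontaneous
supersymmetry breaking at weak coupling, in terms of the single polynomial
(\ref{PL}). It led to three results.
\begin{itemize}
\item When the term $\kappa\chi^3$ dominates, supersymmetry is unbroken on
large circles and breaks spontaneously below a critical length.
\item When the term $h\chi|\varphi_t|^2$ dominates and supersymmetry is broken
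at tree level, the twisted fluctuations restore it below a critical length.
\item With more fields, any finite alternation of the two phases can be
arranged on a given range of lengths.
\end{itemize}
In each case the unbroken phase has exactly zero energy and the broken phase
has a goldstino. Higher loops do not remove the transitions. In the first two
cases they shift the critical length by the amount given in (\ref{Lc}).

The models give up four dimensional Lorentz invariance of the interactions, as
Wess--Zumino models must by the argument of section 1. That argument does not
cover gauge theories, where a Fayet--Iliopoulos term can depend on $L$. We
leave open whether such a theory can have a transition of this kind with all
four supercharges.

\begin{thebibliography}{99}

\bibitem{isham} C.~J.~Isham, Proc. R. Soc. Lond. A 362 (1978) 383.

\bibitem{ford} L.~H.~Ford and T.~Yoshimura, Phys. Lett. A 70 (1979) 89;
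D.~J.~Toms, Phys. Rev. D 21 (1980) 2805.

\bibitem{oik1} V.~K.~Oikonomou, \emph{Non trivial spacetime effects in a
supersymmetric model}, hep-ph/0611079.

\bibitem{oik2} V.~K.~Oikonomou, \emph{Inverse and dynamical supersymmetry
breaking in $S^1\times R^3$}, arXiv:0901.3885.

\bibitem{stt} M.~Sakamoto, M.~Tachibana and K.~Takenaga, \emph{Spontaneous
supersymmetry breaking from extra dimensions}, hep-th/9902070; \emph{A new
mechanism of spontaneous SUSY breaking}, hep-th/9912229.

\bibitem{winding} G.~Dvali and M.~Shifman, \emph{Dynamical compactification as
a mechanism of spontaneous supersymmetry breaking}, hep-th/9611213; X.~Hou,
A.~Losev and M.~Shifman, \emph{BPS saturated solitons in $N=2$ two-dimensional
theories on $R\times S$}, hep-th/9910071.

\bibitem{benakli} K.~Benakli, \emph{Scherk--Schwarz compactifications: from
circles to strings}, arXiv:2611.25014.

\bibitem{catterall} S.~Catterall and S.~Karamov, \emph{A lattice study of the
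two-dimensional Wess Zumino model}, hep-lat/0305002.

\bibitem{drukker} N.~Drukker, I.~Shamir and C.~Vergu, \emph{Defect multiplets
of $N=1$ supersymmetry in 4d}, arXiv:1711.03455, and references therein.

\bibitem{superspace} S.~J.~Gates, M.~T.~Grisaru, M.~Ro\v cek and W.~Siegel,
\emph{Superspace}, chapter 2, hep-th/0108200.

\bibitem{sbw} F.~Synatschke, J.~Braun and A.~Wipf, \emph{$N=1$ Wess Zumino
model in $d=3$ at zero and finite temperature}, arXiv:1001.2399.

\bibitem{dimred} K.~Farakos, K.~Kajantie, K.~Rummukainen and M.~Shaposhnikov,
Nucl. Phys. B 425 (1994) 67; E.~Braaten and A.~Nieto, Phys. Rev. D 51 (1995)
6990.

\bibitem{lv} M.~S.~Berger and V.~A.~Kosteleck\'y, \emph{Supersymmetry and
Lorentz violation}, hep-th/0112243; L.~Anderson and M.~M.~Roberts,
\emph{Supersymmetric space-time symmetry breaking sources}, arXiv:1912.08961.

\bibitem{witten} E.~Witten, Nucl. Phys. B 188 (1981) 513; Nucl. Phys. B 202
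(1982) 253.

\bibitem{grs} M.~T.~Grisaru, W.~Siegel and M.~Ro\v cek, Nucl. Phys. B 159
(1979) 429.

\bibitem{amt} P.~Arnold, G.~D.~Moore and B.~Tom\'a\v sik, Phys. Rev. A 65
(2001) 013606.

\bibitem{maluf} R.~V.~Maluf and A.~J.~da Silva, \emph{Two-loop effective
potential for the Wess--Zumino model in $2+1$ dimensions}, arXiv:1207.1706.

\bibitem{bootstrap} A.~Atanasov, A.~Hillman, D.~Poland, J.~Rong and N.~Su,
\emph{Precision bootstrap for the $N=1$ super-Ising model}, arXiv:2201.02206.

\bibitem{weinberg} S.~Weinberg, Phys. Rev. D 9 (1974) 3357.

\end{thebibliography}

\end{document}
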